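\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Laf}{\mathrm{Laf}}
\newcommand{\iLaf}{\mathrm{iLaf}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\kb}{\bar{k}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The Lafforgue variety and irreducibility of characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

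\begin{document}

\begin{abstract}
We give a short proof of a theorem of Psaromiligkos: if an algebra $R$ over a field is finite over its finitely generated center, then its simple modules form a dense open subscheme of the Lafforgue variety, and this variety is finite over the center. We identify the simple modules with the points where the characteristic polynomial of a generic element of $R$ is irreducible. The argument is the same in all characteristics. The Cayley--Hamilton theorem, Nakayama's lemma and a lemma of Kronecker take the place of Hilbert and Quot schemes.

The argument also applies to the image of the non-commutative Hilbert scheme, in which the simple modules are open but need not be dense.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Central characters and traces}

Let $G$ be a reductive $p$-adic group and $K$ a compact open subgroup. The smooth irreducible representations of $G$ with a non-zero $K$-fixed vector correspond to the simple modules of the Hecke algebra $\mathcal{H}_K(G)$. By Bernstein's work \cite{Ber84}, this algebra is a finite module over its center, which is finitely generated. The central character determines a simple module only up to finitely many choices, while the traces determine it completely.

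Laurent Lafforgue predicted that the simple modules form a dense open subset of the spectrum of the ring generated by the trace functions, see \cite[\S 1.2]{Psa22}. Psaromiligkos formulated this for all algebras with the same finiteness properties, over any field, and it is the main theorem of \cite{Psa22}. Our purpose is to give an elementary proof.

\subsection{The Lafforgue variety}\label{setup}

Let $k$ be a field with algebraic closure $\kb$. Throughout, $R$ is an associative unital $k$-algebra with finitely generated center, and $A$ is a central $k$-subalgebra over which $R$ is a finite module. Since the theorem is about $\kb$-points, $\Irr(R)$ denotes the set of isomorphism classes of simple modules over $\bar R=R\otimes_k\kb$. For the modules of $R$ itself, see Remark \ref{closed}. Every $V\in\Irr(R)$ has finite dimension over $\kb$, and $A$ acts on it through a character $a_V:A\to\kb$. We write $\Irr_d(R)$ for the classes of dimension $d$.

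Fix generators $r_1=1,r_2,\ldots,r_n$ of the $A$-module $R$ and central variables $t$ and $x=(x_1,\ldots,x_n)$. We consider the \textit{generic element} and its characteristic polynomials
$$\xi=x_1r_1+\cdots+x_nr_n\in R[x],\qquad P_V=\det(t-\xi\mid V)\in\kb[t,x].$$
As $V$ varies in $\Irr_d(R)$, the coefficients of $P_V$ define $\kb$-valued functions on $\Irr_d(R)$. So do the elements of $A$, by means of $a_V$. Let $T_d$ be the ring generated by all these functions, and set
$$T_R=\prod_{d=1}^n T_d,\qquad \Laf_{R/A}=\Spec T_R.$$
In characteristic zero, $T_R$ is the ring of traces used to define the \textit{Lafforgue variety} in \cite[\S 1.2]{Psa22}, see subsection \ref{traces}. In positive characteristic determinants have to replace traces, as in \cite[\S 3.3]{Psa22}. Evaluation at $V$ is a $\kb$-point $\ev_V$ of $\Laf_{R/A}$. The following is \cite[Theorem 1.1]{Psa22}.

\begin{restatable}{theorem}{main}\label{main}
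The morphism $p:\Laf_{R/A}\to\Spec A$ is finite. There is a dense open subscheme $\iLaf_{R/A}\subseteq\Laf_{R/A}$ such that $V\mapsto\ev_V$ is a bijection from $\Irr(R)$ onto $\iLaf_{R/A}(\kb)$.
\end{restatable}

The difficulty is that a point $y$ of $\Spec T_d$ does not come with a module. It does come with a polynomial $P_y$, and we define $\iLaf_{R/A}$ by the open condition that $P_y$ be irreducible. Nakayama's lemma produces some simple module $V$ over $y$, a priori of unknown dimension. The Cayley--Hamilton theorem shows that $P_V$ divides a power of $P_y$. When $P_y$ is irreducible, this forces $y=\ev_V$.

In \cite[\S 3]{Psa22}, the Lafforgue variety is given a second definition, as the scheme-theoretic image of a non-commutative Hilbert scheme. This is the only definition given there in positive characteristic. Our argument proves finiteness and openness for that scheme too, including its possibly non-reduced structure (Proposition \ref{hilb}). Density is false for it, already when $R=k\times k$ (Example \ref{counter}). It has to be replaced by the closure of the locus of simple modules, and this closure, with its reduced structure, is the scheme $\Laf_{R/A}$ above.

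\subsection{Determinants and moduli of representations}

The proof in \cite{Psa22} rests on the properness of two moduli schemes, one for cyclic modules and one for nested pairs of them. Their construction uses Grothendieck's Quot scheme and a nested version of it. Roby's polynomial laws \cite{Rob63} enter in positive characteristic.

Parametrizing simple modules by open subsets of affine schemes goes back to Artin \cite{Art69} and Procesi \cite{Pro74}. The closest general framework is Chenevier's theory of determinants \cite{Che14}, see also \cite[\S 2]{WE15}. There, determinants are represented by an affine scheme, its geometric points come from semisimple modules, and the absolutely irreducible locus is open \cite[Proposition 1.6, Theorem 2.12, Example 2.20]{Che14}. Combined with a finiteness argument, these results give another route to Theorem \ref{main}. On that route the work lies in reconstructing a module from an abstract determinant, through the structure theory of Cayley--Hamilton algebras. The divisibility argument above does the part of this work that is needed here, and we use none of these theories.

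The ingredients of our proof are classical. The correspondence between simple modules and irreducible determinants is due to Frobenius \cite{Fro96} in the case of finite groups, and our proof of irreducibility is a variant of the one in \cite[\S 4.2]{EGH09}. For generic elements and the comparison of minimal and characteristic polynomials, we refer to \cite{Gar04}. The integrality of monic factors goes back to Kronecker, see \cite[Proposition 4.11]{Eis95} for one variable. The openness of absolute irreducibility is due to E.~Noether \cite{Noe22}. Enlarging a ring of matrices by the coefficients of its characteristic polynomials is a standard device in the theory of polynomial identities, see \cite{Pro20}. What we contribute is the way these are combined in Proposition \ref{key}.

\subsection{Outline}

Section 2 contains three elementary lemmas, which we prove in full. In Section 3 we deduce Theorem \ref{main}. Section 4 compares our definition with the two definitions of \cite{Psa22}, and plays no part in the proof.

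\section{Characteristic polynomials}

In this section we collect the facts we need on monic polynomials and on the polynomials $P_V$. Besides basic commutative algebra, we use only the density theorem \cite[Chapter XVII, \S 3]{Lan02}: if $V_1,\ldots,V_m$ are pairwise non-isomorphic finite-dimensional simple $\bar R$-modules, then $\bar R\to\prod_j\End_{\kb}(V_j)$ is surjective.

\subsection{Monic forms}

\begin{definition}
A monic form of degree $d$ over a commutative ring $B$ is a homogeneous polynomial of degree $d$ in $B[t,x]$ in which $t^d$ has coefficient $1$.
\end{definition}

Over a field, the factors of a monic form are homogeneous, and can be rescaled to be monic forms. For $F\in B[t,x]$, we write $F(M)$ for the result of substituting $M$ for $t$.

\begin{lemma}\label{divide}
Let $M$ be a $d\times d$ matrix over $B[x]$ and let $F\in B[t,x]$ satisfy $F(M)=0$. Then $\det(t-M)$ divides $F^d$ in $B[t,x]$.
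\end{lemma}

\begin{proof}
Since $t-M$ divides $t^j-M^j$ for all $j$, we have $F\cdot I=F\cdot I-F(M)=(t-M)Q$ for a matrix $Q$ over $B[t,x]$. Take determinants.
\end{proof}

\begin{lemma}[Kronecker]\label{kronecker}
Let $C\to B$ be a homomorphism of commutative rings, $F$ a monic form over $C$ and $G$ a monic form over $B$. If $G$ divides $F$ in $B[t,x]$, then the coefficients of $G$ are integral over $C$.
\end{lemma}

\begin{proof}
Choose an integer $N>\max(1,\deg G)$ and substitute $x_i=u^{N^{i-1}}$ and $t=u^{N^n}$. As $t$ receives the largest exponent, $F$ and $G$ become monic polynomials $f\in C[u]$ and $g\in B[u]$, and $g$ divides $f$. By uniqueness of expansions in base $N$, every coefficient of $G$ is a coefficient of $g$.

Adjoining a root of a non-constant monic polynomial to a ring is an injective extension. After doing this repeatedly, we may assume that $g=\prod_j(u-b_j)$ with $b_j\in B$. Each $b_j$ is a root of $f$, so it is integral over $C$. Hence so are the coefficients of $g$.
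\end{proof}

\subsection{Simple modules}

We first justify the standard facts quoted in subsection \ref{setup}. The center of $R$ is integral over $A$, so $A$ is finitely generated by the Artin--Tate lemma \cite[Proposition 7.8]{AM69}. A simple $\bar R$-module $V$ is a non-zero finite module over $A\otimes_k\kb$, so $\mathfrak{m}V\neq V$ for some maximal ideal $\mathfrak{m}$ of this ring. Simplicity gives $\mathfrak{m}V=0$, and by the Nullstellensatz $A$ acts through a character $a_V:A\to\kb$. Thus $V$ is a quotient of $R\otimes_{A,a_V}\kb$, and $\dim V\leq n$.

\begin{lemma}[Frobenius]\label{frobenius}
Let $V,W\in\Irr(R)$.
\begin{enumerate}
\item The polynomial $P_V$ is irreducible in $\kb[t,x]$.
\item If $a_V=a_W$ and $P_V=P_W$, then $V\cong W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $d=\dim V$. By the density theorem, the $r_i$ span $\End_{\kb}(V)$ over $\kb$. We can therefore substitute elements of $\kb[u]$ for the $x_i$ so that $\xi$ acts by the companion matrix of $t^d-u$. A factorization of $P_V$ into monic forms of positive degree would specialize to a non-trivial factorization of $t^d-u$. This is impossible, as $t^d-u$ is irreducible in $\kb[t,u]$.

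(2) If $V\not\cong W$, some element of $\bar R$ acts as $0$ on $V$ and as $1$ on $W$. Since $a_V=a_W$, we can take it of the form $\sum_i\lambda_ir_i$ with $\lambda\in\kb^n$. Then $P_V(t,\lambda)$ is a power of $t$ and $P_W(t,\lambda)$ is a power of $t-1$, so $P_V\neq P_W$.
\end{proof}

\section{The Lafforgue variety}

In this section we prove Theorem \ref{main}. We work with an arbitrary family of representations, and then apply the result to the family of all simple modules of a given dimension.

\subsection{The ring of coefficients}

Let $B$ be a commutative $A$-algebra and $\rho:R\to M_d(B)$ a homomorphism of $A$-algebras. Then $P=\det(t-\rho(\xi))$ is a monic form of degree $d$ over $B$.

\begin{definition}
The ring of coefficients $T_\rho$ is the $A$-subalgebra of $B$ generated by the coefficients of $P$. For a $k$-algebra homomorphism $y:T_\rho\to\kb$, we denote by $P_y\in\kb[t,x]$ the image of $P$.
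\end{definition}

Notice that $y$ is determined by $y|_A$ and $P_y$. The ring $T_\rho$ does not depend on the generators $r_i$, since the generic elements of two generating families are obtained from each other by $A$-linear substitutions.

\begin{proposition}\label{key}
Let $d\geq1$ and $T=T_\rho$.
\begin{enumerate}
\item $T$ is a finite $A$-module.
\item There is an open subscheme $U\subseteq\Spec T$ whose $\kb$-points are the $y$ for which $P_y$ is irreducible.
\item For every $y\in U(\kb)$ there is $V\in\Irr_d(R)$ with $a_V=y|_A$ and $P_V=P_y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $\xi r_i=\sum_jL_{ij}r_j$, where the $L_{ij}\in A[x]$ are linear forms. Then $F=\det(t-L)$ is a monic form over $A$. Multiplying these relations by the adjugate of $\xi-L$ gives $F(\xi)r_1=0$, that is, $F(\xi)=0$. By Lemma \ref{divide} applied to $\rho(\xi)$, the form $P$ divides $F^d$. By Lemma \ref{kronecker}, the finitely many generators of $T$ are integral over $A$.

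(2) For $0<e<d$, let $G$ and $H$ be monic forms of degrees $e$ and $d-e$ whose other coefficients are indeterminates. Let $S_e$ be the commutative $T$-algebra generated by these indeterminates, subject to $GH=P$. By Lemma \ref{kronecker}, $S_e$ is finite over $T$, so the image of $\Spec S_e$ in $\Spec T$ is closed. A point $y$ lies in this image if and only if it extends to a homomorphism $S_e\to\kb$, which means that $P_y$ has a factor of degree $e$. Let $U$ be the complement of these $d-1$ closed sets.

(3) Consider the $T$-subalgebra
$$E=T\rho(r_1)+\cdots+T\rho(r_n)\subseteq M_d(B)$$
generated by $\rho(R)$. It is a finite $T$-module, and it is faithful because it contains the identity matrix. By Nakayama's lemma, $E_y=E\otimes_{T,y}\kb$ is non-zero. Let $V$ be a simple $E_y$-module. The natural map $\bar R\to E_y$ is surjective, so $V\in\Irr(R)$, and $a_V=y|_A$.

The Cayley--Hamilton theorem gives $P(\rho(\xi))=0$ in $M_d(B[x])$. Since $P$ has coefficients in $T$, this is an identity in the subring $E[x]$. Passing to $E_y[x]$, we see that $P_y(\xi)$ acts as zero on $V[x]$. By Lemma \ref{divide}, $P_V$ divides a power of $P_y$. Both are monic forms, $P_V$ is irreducible by Lemma \ref{frobenius}, and $P_y$ is irreducible by hypothesis. Hence $P_V=P_y$, and in particular $\dim V=d$.
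\end{proof}

\subsection{Proof of the main theorem}

We restate the theorem for convenience.

\main*

\begin{proof}
As $\Laf_{R/A}$ is the disjoint union of the schemes $\Spec T_d$ for $1\leq d\leq n$, we may fix $d$. Let $B$ be the $A$-algebra of all functions $\Irr_d(R)\to\kb$. A choice of basis in each module gives
$$\rho:R\longrightarrow\prod_{V\in\Irr_d(R)}M_d(\kb)=M_d(B),$$
and $T_\rho=T_d$ by definition. By Proposition \ref{key}(1), $T_d$ is finite over $A$. Let $U$ be the open subscheme of Proposition \ref{key}(2).

The point $y=\ev_V$ is characterized by $y|_A=a_V$ and $P_y=P_V$. Thus $V\mapsto\ev_V$ takes values in $U(\kb)$ by Lemma \ref{frobenius}(1), is injective by Lemma \ref{frobenius}(2), and is onto $U(\kb)$ by Proposition \ref{key}(3).

Finally, $T_d$ is a ring of functions on $\Irr_d(R)$, so an element that vanishes at every $\ev_V$ is zero. Therefore $U$ is dense in $\Spec T_d$.
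\end{proof}

\begin{remark}\label{closed}
The bijection commutes with $\mathrm{Aut}(\kb/k)$. The orbits of this group on $\iLaf_{R/A}(\kb)$ are the closed points, and its orbits on $\Irr(R)$ correspond to the simple modules of $R$. So the latter are parametrized by the closed points of $\iLaf_{R/A}$.
\end{remark}

\section{Traces and the Hilbert scheme}

In this section we check that the above covers both definitions of the Lafforgue variety in \cite{Psa22}. We allow $d=0$, in which case $P=1$ and $T_\rho$ is the image of $A$.

\subsection{The ring of traces}\label{traces}

\begin{lemma}\label{newton}
Assume that $k$ has characteristic zero. For $0\leq d\leq n$, let $B_d$ be a commutative $A$-algebra and $\rho_d:R\to M_d(B_d)$ a homomorphism of $A$-algebras. The $A$-subalgebra of $\prod_dB_d$ generated by the elements $f_r=(\tr\rho_d(r))_d$, $r\in R$, is $\prod_dT_{\rho_d}$.
\end{lemma}

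\begin{proof}
Since $f_1=(d)_d$, the idempotents of the factors $B_d$ are polynomials in $f_1$ over $\mathbb{Q}$. We may therefore consider a single $\rho=\rho_d$ with $d\geq1$. The trace is $A$-linear and $-\tr\rho(r_i)$ is the coefficient of $t^{d-1}x_i$ in $P$, so all traces lie in $T_\rho$. Conversely, Newton's identities express $P$ as a polynomial over $\mathbb{Q}$ in $t$ and the $\tr\rho(\xi^j)$. The coefficients of $\tr\rho(\xi^j)\in B_d[x]$ are traces of elements of $R$.
\end{proof}

Applied to the families in the proof of Theorem \ref{main}, with $B_0=0$, the lemma shows that $T_R$ is generated over $A$ by the trace functions. It is even generated by them over $k$, because $f_1$ is invertible in $k[f_1]$ and the image of $a\in A$ is $f_a/f_1$. Hence $T_R$ is the ring of traces of \cite[\S 1.2]{Psa22}.

\subsection{The image of the Hilbert scheme}

We recall the definition from \cite[\S 3]{Psa22}. The $A$-scheme $\Hilb^d_{R/A}$ classifies the quotient modules of $R\otimes_AB$ that are locally free of rank $d$ over $B$. It is empty for $d>n$. The determinant of the universal module defines a morphism
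$$\Hilb^d_{R/A}\longrightarrow\Spec\Sym_A(\Gamma^d_AR),$$
where $\Gamma^d_AR$ is the $d$-th divided power. Let $Y_d$ be its scheme-theoretic image, and $Y=\bigsqcup_{d=0}^nY_d$. In characteristic zero, \cite{Psa22} uses instead the image of the trace map from $\bigsqcup_d\Hilb^d_{R/A}$ to $\Spec\Sym_A(R)$.

\begin{proposition}\label{hilb}
The scheme $Y$ is finite over $\Spec A$, and $\Irr(R)$ is the set of $\kb$-points of an open subscheme of $Y$. The closure of this subscheme, with its reduced structure, is $\Laf_{R/A}$. In characteristic zero, $Y$ is also the image of the trace map.
\end{proposition}

\begin{proof}
Cover $\Hilb^d_{R/A}$ by affine open subschemes on which the universal module is free, and let $B$ be the product of their coordinate rings. A choice of bases gives $\rho:R\to M_d(B)$, and $Y_d$ is the spectrum of the image of $\Sym_A(\Gamma^d_AR)$ in $B$. The module $\Gamma^d_AR$ is spanned by the products $r_1^{[\alpha_1]}\cdots r_n^{[\alpha_n]}$ with $\sum_i\alpha_i=d$, and these map to the coefficients of $\det\rho(\xi)$, see \cite[\S 1.1]{Che14}. Since $r_1=1$, the polynomials $(-1)^d\det\rho(\xi)$ and $P$ are obtained from each other by the substitutions $x_1\mapsto x_1-t$ and $t\mapsto0$. Hence $Y_d=\Spec T_\rho$. The last assertion now follows from Lemma \ref{newton}.

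We have $Y_0=\Spec A$. For $d\geq1$, Proposition \ref{key} shows that $Y_d$ is finite over $\Spec A$ and provides an open subscheme $U$. Every $V\in\Irr_d(R)$ is cyclic, so it gives a point of $\Hilb^d_{R/A}$. The image $y$ of this point satisfies $y|_A=a_V$ and $P_y=P_V$. Lemma \ref{frobenius} and Proposition \ref{key}(3) then identify $U(\kb)$ with $\Irr_d(R)$, as before. Restricting functions to $U(\kb)$ maps $T_\rho$ onto $T_d$, so $\Spec T_d$ is the reduced closure of $U$.
\end{proof}

\begin{example}\label{counter}
Let $A=k$ and $R=k\times k$. The quotients of $\bar R$ are the zero module, the two characters, and $\bar R$ itself. They have four different polynomials $P$, so $Y$ is a discrete space with four points. Only two of them are simple modules. Thus the locus of simple modules is not dense in $Y$, in any characteristic, even if $Y_0$ is discarded.
\end{example}

\begin{remark}
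To keep the nilpotents of $Y$, one can take the scheme-theoretic closure of the open subscheme in Proposition \ref{hilb}. It is finite over $\Spec A$ and contains that subscheme as a dense open, so Theorem \ref{main} holds for it as well.
\end{remark}

\begin{thebibliography}{EGH+09}

\bibitem[AM69]{AM69} M. F. Atiyah and I. G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem[Art69]{Art69} M. Artin, \emph{On Azumaya algebras and finite dimensional representations of rings}, J. Algebra 11 (1969), 532--563.

\bibitem[Ber84]{Ber84} J. Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par P. Deligne), in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 1--32.

\bibitem[Che14]{Che14} G. Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, in Automorphic forms and Galois representations, Vol. 1, London Math. Soc. Lecture Note Ser. 414, 2014; arXiv:0809.0415.

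\bibitem[EGH+09]{EGH09} P. Etingof, O. Golberg, S. Hensel, T. Liu, A. Schwendner, D. Vaintrob and E. Yudovina, \emph{Introduction to representation theory}, arXiv:0901.0827.

\bibitem[Eis95]{Eis95} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[Fro96]{Fro96} G. Frobenius, \emph{\"Uber die Primfactoren der Gruppendeterminante}, Sitzungsber. Preuss. Akad. Wiss. Berlin (1896), 1343--1382.

\bibitem[Gar04]{Gar04} S. Garibaldi, \emph{The characteristic polynomial and determinant are not ad hoc constructions}, Amer. Math. Monthly 111 (2004), 761--778; arXiv:math/0203276.

\bibitem[Lan02]{Lan02} S. Lang, \emph{Algebra}, revised third edition, Graduate Texts in Mathematics 211, Springer, 2002.

\bibitem[Noe22]{Noe22} E. Noether, \emph{Ein algebraisches Kriterium f\"ur absolute Irreduzibilit\"at}, Math. Ann. 85 (1922), 26--33.

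\bibitem[Pro74]{Pro74} C. Procesi, \emph{Finite dimensional representations of algebras}, Israel J. Math. 19 (1974), 169--182.

\bibitem[Pro20]{Pro20} C. Procesi, \emph{Norms and Cayley Hamilton algebras}, arXiv:2011.04909.

\bibitem[Psa22]{Psa22} K. I. Psaromiligkos, \emph{The Lafforgue variety and irreducibility of induced representations}, arXiv:2211.11834.

\bibitem[Rob63]{Rob63} N. Roby, \emph{Lois polynomes et lois formelles en th\'eorie des modules}, Ann. Sci. \'Ecole Norm. Sup. (3) 80 (1963), 213--348.

\bibitem[WE15]{WE15} C. Wang-Erickson, \emph{Algebraic families of Galois representations and potentially semi-stable pseudodeformation rings}, arXiv:1501.05629.

\end{thebibliography}

\end{document}
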